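\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,dsfont}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\1}{\mathds{1}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbV}{\mathbb V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\trel}{T_{\rm rel}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Sharp threshold and energy--entropy competition in the low temperature Duarte model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Duarte kinetically constrained model on $\bbZ^2$, in which a
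$0$-$1$ spin can be refreshed only if at least two of its North, South and
West neighbors are $0$. Let $q$ be the equilibrium density of the $0$'s. The
logarithms of the relaxation time and of the mean time needed to empty the
origin are known to be of order $(\log q)^4/q^2$ as $q\downarrow0$. We prove
that both are asymptotic to
\[
\frac{1}{64\log 2}\,\frac{(\log q)^4}{q^2},
\]
and that the same holds in probability for the logarithm of the emptying time.
The constant comes from a balance between the cost of creating many critical
droplets and the entropy of their positions. We compute it with the method
that Chleboun, Faggionato and Martinelli devised for the East chain. For the
lower bound we define droplets which obey an exact East-like constraint, and we
build a bottleneck by erasing them algorithmically. For the upper bound we run
an induction on length scales inside a slowly narrowing cone.
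\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In a kinetically constrained model (KCM) each site of a lattice is empty or
occupied. It is resampled at rate one, becoming empty with probability $q$,
provided that a prescribed pattern of empty sites is present nearby. The
equilibrium measure is a product measure, and yet the dynamics is extremely
slow for small $q$. For this reason KCMs are used as models of glass forming
liquids (see \cite{HT}). Each KCM has a monotone counterpart, bootstrap
percolation, in which a site is emptied for good as soon as its constraint
holds.

The most delicate planar models are the \emph{critical} ones, which relax by
means of rare \emph{droplets} of probability $\exp(-q^{-\Theta(1)})$. For all
of them the logarithm of the time needed to empty the origin is known up to a
constant factor; see \cite[Chapter 6]{HT}. Much less is known about the
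constants. Hartarsky, Martinelli and Toninelli \cite{HMT} found the constant for
the two-spin facilitated Fredrickson--Andersen model. There one droplet can
travel in every direction, and the time scale is essentially the inverse of
the droplet density.

Here we treat the Duarte model \cite{Duarte}, the standard example of the
opposite behavior. Its droplets act only to their right, so a droplet can be
removed only with the help of another one. Relaxation then requires a
diverging number of simultaneous droplets. Martinelli, Morris and Toninelli
\cite{MMT} bounded the relaxation time by $\exp(C(\log q)^4/q^2)$. Mar\^ech\'e,
Martinelli and Toninelli \cite{MaMT} proved a lower bound of the same form with
a small constant. To our knowledge neither the value nor the existence of a
sharp constant was known, for this or any other critical model with infinitely
many stable directions. For Duarte bootstrap percolation, by contrast, the
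order of magnitude found by Mountford \cite{Mountford} was made sharp by
Bollob\'as, Duminil-Copin, Morris and Smith \cite{BDMS}.

In this paper we show that the constant exists and equals $1/(64\log2)$
(cf.\ Theorem \ref{main}). It is not enough for this to know the probability
of a droplet. One must also find how many droplets are needed, and in how many
ways they can be placed, because the entropy cancels half of the energy.

The method comes from the work of Chleboun, Faggionato and Martinelli
\cite{CFM} on the East chain. They define a bottleneck by an algorithm which
erases vacancies in order of their distance from the previous vacancy. They
show that a configuration on the boundary of the bottleneck contains a
sequence of vacancies whose spread at most doubles at each step, and they count
such sequences. They match this bound by refining the bisection of
\cite{CMRT}. In \cite{CFM2} they extended the bottleneck to the East model on
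$\bbZ^d$, and obtained the upper bound there by renormalization. Our Lemma
\ref{key} is their combinatorial lemma, written for a cone.

Three further ingredients are needed for the Duarte model. The first is a
definition of droplet which obeys an East-like constraint exactly and has the
sharp bootstrap percolation probability (cf.\ Lemmas \ref{rare} and
\ref{east}). The idea of extracting an East-like motion from bootstrap closures
in strips is due to \cite{MaMT,HMaT}. The second is a two dimensional version
of the bisection of \cite{CFM}, which gains the full entropy at each scale
(cf.\ Proposition \ref{bisection}). The third is a way for one droplet to
create another at negligible cost, even across very atypical regions
(cf.\ Proposition \ref{stair}).

We do not identify the second order term. The extension to other critical
models also remains open.

\subsection{Model and notation}
We write $x=(x_1,x_2)$ for the sites of $\bbZ^2$, call $x_1$ the column of $x$,
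and denote by $e_1,e_2$ the unit vectors. Intervals are intervals of integers.
Distances and diameters are in the $\ell^\infty$ norm, while connectedness
refers to nearest neighbors. Logarithms are natural.

For $\eta\in\{0,1\}^{\bbZ^2}$ let $Z(\eta)=\{x:\eta_x=0\}$ be the set of
\emph{empty} sites. Let $\pi$ be the product measure under which a site is
empty with probability $q$, and let $p=1-q$. We denote by $\pi_\Lambda$ and
$\var_\Lambda$ the mean and variance over the spins in $\Lambda$, the other
spins being fixed. The constraint $c_x(\eta)$ is the indicator that at least
two of the sites
\begin{equation}\label{nbrs}
x-e_1,\qquad x+e_2,\qquad x-e_2
\end{equation}
are empty. The Duarte process has generator $\sum_xc_x(\pi_xf-f)$ and is
reversible with respect to $\pi$. We set
\[
\cD_\Lambda(f)=\sum_{x\in\Lambda}\pi(c_x\var_xf),\qquad \cD=\cD_{\bbZ^2}.
\]
A flip at $x$ is \emph{legal} if $c_x=1$. The reverse of a legal flip is legal.

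Throughout, $q$ is sufficiently small, $c,C$ are positive absolute constants,
and
\begin{equation}\label{theta}
\theta=\frac{(\log q)^2}{4q},\qquad H=\lceil q^{-3}\rceil .
\end{equation}
Note that $\theta=o(qH)$ and $\theta^2=o(H)$.

\subsection{Graphical construction and bootstrap closure}
Each site carries a rate one Poisson clock. When the clock at $x$ rings, the
spin is resampled if $c_x=1$. We write $\bbP_\pi,\bbE_\pi$ for the process
$\eta(t)$ started from $\pi$. Each update preserves $\pi$. Counting the rings
after which the process is in an event $E$, depending only on a finite set
$\cB$, we get
\begin{equation}\label{rings}
\bbP_\pi\bigl(\eta(t)\in E\text{ for some }t\le T\bigr)\le(1+T|\cB|)\,\pi(E).
\end{equation}

A set is \emph{closed} if it contains $x$ whenever it contains two of the sites
\eqref{nbrs}. The \emph{closure} $[A]$ is the smallest closed set containing
$A$. The following properties are checked by adding sites one at a time.
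\begin{itemize}
\item[(P1)] Rectangles are closed. If $A$ misses a column, or two consecutive
rows, so does $[A]$. The part of $[A]$ in $\{x_1\le i\}$ depends only on the
part of $A$ there.
\item[(P2)] Each connected component $K$ of $[A]$ satisfies $K=[A\cap K]$.
\item[(P3)] If $A$ contains two of the sites \eqref{nbrs}, then
$[A\cup\{x\}]=[A\setminus\{x\}]$.
\item[(P4)] A closed set which contains a vertical segment $I$ and a site of
$I+e_1$ contains all of $I+e_1$.
\end{itemize}

\subsection{Some background}
We use one external result on bootstrap percolation, and only in the lower
bound.
\begin{proposition}[\cite{BDMS}]\label{bdms}
Let $q_c(N)$ be the infimum of the $q$ such that, on the torus
$(\bbZ/N\bbZ)^2$, the closure of a set containing each site independently with
probability $q$ is the whole torus with probability at least $1/2$. Then
\[
q_c(N)=\Bigl(\frac18+o(1)\Bigr)\frac{(\log\log N)^2}{\log N}
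\qquad\text{as }N\to\infty .
\]
\end{proposition}

\section{Main results}
We consider two characteristic times.
\begin{definition}[Relaxation time]
$\trel$ is the smallest constant such that $\var(f)\le\trel\,\cD(f)$ for all
local functions $f$.
\end{definition}
\begin{definition}[Emptying time]
$\tau_0=\inf\{t\ge0:\eta_0(t)=0\}$.
\end{definition}

\begin{theoremA}[Sharp threshold]\label{main}
For the Duarte model,
\[
\lim_{q\downarrow0}\frac{q^2\log\trel}{(\log q)^4}
=\lim_{q\downarrow0}\frac{q^2\log\bbE_\pi(\tau_0)}{(\log q)^4}
=\frac1{64\log2}.
\]
Moreover $q^2(\log q)^{-4}\log\tau_0$ converges to the same constant in
$\bbP_\pi$-probability.
\end{theoremA}
\begin{remark}
By Proposition \ref{bdms}, the critical length of Duarte bootstrap percolation
is $L_c=e^{(1/2+o(1))\theta}$. Theorem \ref{main} says that the time scale of
the KCM is $L_c^{(1+o(1))\log_2L_c}$. For the two-spin facilitated model on
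$\bbZ^2$ the corresponding relation is $L_c^{2+o(1)}$ \cite{HMT}.
\end{remark}

\subsection{Upper and lower bounds}
Theorem \ref{main} is a consequence of the next two results.
\begin{theoremA}[Upper bound on the relaxation time]\label{upper}
As $q\downarrow0$,
\[
\log\trel\le\frac{\theta^2}{4\log2}+O(\theta/q).
\]
\end{theoremA}
\begin{theoremA}[Lower bound on the emptying time]\label{lower}
For every $\e>0$,
\[
\lim_{q\downarrow0}\bbP_\pi\Bigl(\log\tau_0\ge(1-\e)\frac{\theta^2}{4\log2}\Bigr)=1 .
\]
\end{theoremA}
\begin{proof}[Proof of Theorem \ref{main}]
If $f$ vanishes on $\{\eta_0=0\}$, then $\var(f)\ge q\,\pi(f^2)$ by the
Cauchy--Schwarz inequality. Hence $\bbP_\pi(\tau_0>t)\le e^{-qt/\trel}$ and
$\bbE_\pi(\tau_0)\le\trel/q$. Thus Theorem \ref{upper} gives the three upper
bounds and Theorem \ref{lower} gives the three lower bounds. It remains to
insert \eqref{theta}.
\end{proof}

\subsection{Some heuristics for the constant}
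This paragraph is not used in the proofs. A droplet has probability about
$e^{-\theta}$. Like a vacancy of the East chain \cite{CDG}, it can act at
distance $2^n$ only through a configuration with about $n$ additional droplets.
The $k$-th of these can be placed anywhere in a region of area about $4^k$, up
to powers of $q$, which are negligible here. The time needed should therefore
be
\[
\prod_{k=1}^n\frac{e^{\theta}}{4^k}\approx\exp\bigl(n\theta-n^2\log2\bigr).
\]
At the typical distance $2^n=e^{\theta/2}$ between droplets, the exponent is
$\theta^2/(4\log2)$.

\section{Preliminary results on product measures}
In this section $\mu$ is a product of probability measures on finite sets. We
often use the Efron--Stein inequality
$\var_{A\cup B}f\le\mu_{A\cup B}(\var_Af+\var_Bf)$. The first lemma is a form
of the two-block inequality of \cite{CMRT}.
\begin{lemma}\label{twoblock}
Let $\mu=\mu_1\otimes\mu_2$, and let $S$ be an event of positive probability
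depending on the first factor only. Then
\[
\mu(\var_2f)\le\frac6{\mu(S)}\,\mu\bigl(\var_1f+\1_S\var_2f\bigr).
\]
\end{lemma}
\begin{proof}
Let $\bar f=\mu_1f$, so that $\mu(\var_2(f-\bar f))\le\mu(\var_1f)$. Then
$\mu(\var_2f)\le2\mu(\var_1f)+2\var_2\bar f$, and
\[
\mu(S)\var_2\bar f=\mu(\1_S\var_2\bar f)\le2\mu(\1_S\var_2f)+2\mu(\var_1f).\qedhere
\]
\end{proof}
The second lemma is a case of the constrained Poincar\'e inequality of
Martinelli and Toninelli \cite{MT}.
\begin{lemma}\label{oriented}
Let the index set of $\mu$ be totally ordered. For each index $x$ let $G_x$ be
an event depending on a finite set $\Delta_x$ of indices smaller than $x$.
Suppose that $\mu(G_x^c)\le\delta$, that each index lies in at most $m$ of the
sets $\Delta_x\cup\{x\}$, and that $\delta m\le1/4$. Then, for local $f$,
\[
\var(f)\le4\sum_x\mu(\1_{G_x}\var_xf).
\]
\end{lemma}
\begin{proof}
Write $f=\sum_Sf_S$ for the orthogonal (Hoeffding) decomposition. Let $P_x$ be
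the set of indices smaller than $x$, and let $g_x=f-\mu_xf$. Grouping the sets
$S$ by their minimum gives $\var(f)=\sum_x\|\mu_{P_x}g_x\|_2^2$. We have
$\|\mu_{P_x}(\1_{G_x}g_x)\|_2^2\le\mu(\1_{G_x}\var_xf)$ and, by
Cauchy--Schwarz,
\[
\|\mu_{P_x}(\1_{G_x^c}g_x)\|_2^2\le\delta\,\|\mu_{P_x\setminus\Delta_x}g_x\|_2^2
=\delta\sum_{S\ni x:\ S\cap P_x\subset\Delta_x}\|f_S\|_2^2 .
\]
A set $S$ appears in the last sum only if $\min S\in\Delta_x\cup\{x\}$. Hence
$\var(f)\le2\sum_x\mu(\1_{G_x}\var_xf)+2\delta m\var(f)$.
\end{proof}
Finally we recall the usual path bound. Take weighted paths $\gamma$ of at most
$K$ flips, each flip at $z$ being allowed by a constraint $b_z$. Suppose that
the paths visiting any configuration $\xi$ have total weight at most
$K'\pi(\xi)$. Erasing loops and using Cauchy--Schwarz, we get
\begin{equation}\label{paths}
\sum_\gamma{\rm weight}(\gamma)\bigl(f(\gamma_{\rm end})-f(\gamma_{\rm start})\bigr)^2
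\le\frac{KK'}{pq}\sum_z\pi(b_z\var_zf).
\end{equation}

\section{Proof of Theorem \ref{upper}}
We first analyze an auxiliary model in which a rare event at one site allows
nearby sites to be resampled. We then implement its moves by legal flips.

\subsection{Induction on length scales in a cone}
Fix an integer $n\ge2$. For $0\le k\le n$ let $L_k=128n(2-2/n)^k$ and
\[
K_k=\Bigl\{v\in\bbZ^2:\ 1\le v_1\le L_k,\quad
\Bigl|\frac{v_2}{v_1}-\frac12\Bigr|\le\frac14-\frac k{8n}\Bigr\}.
\]
Every $v\in K_k$ satisfies $1\le v_2\le v_1$. Let
$\bbV=[-\lceil L_n\rceil,-1]^2\cup\{0\}$ and let $\mu$ be a product measure
indexed by $\bbV$. For $u\in\bbV\setminus\{0\}$ let $S_u$ be an event of
probability $\rho>0$ depending only on the variable at $u$. Set
\[
\cE(f)=\sum_{w,v\in\bbV:\ v-w\in K_0}\1_{S_w}\var_vf,\qquad
S=\bigcup_{u\in-K_n}S_u .
\]
\begin{proposition}\label{bisection}
For all $f$ we have $\mu(\1_S\var_0f)\le\gamma\,\mu(\cE(f))$, where
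\[
\log\gamma\le\frac{(\log\rho)^2}{4\log2}+\log\frac1\rho+Cn\log n .
\]
\end{proposition}
\begin{proof}
We construct constants $\gamma_k$ such that
\begin{equation}\label{induction}
\mu(\1_A\var_Uf)\le\gamma_k\,\mu(\1_A\cE(f))
\end{equation}
for all $u\in\bbV\setminus\{0\}$, all $U\subset(u+K_k)\cap\bbV$, and all events
$A\subset S_u$ depending only on the columns $\le u_1$. By Efron--Stein we can
take $\gamma_0=1$.

Assume \eqref{induction} for some $k<n$, and let $U\subset(u+K_{k+1})\cap\bbV$.
The points $v\in U$ with $v_1-u_1\le L_k$ lie in $u+K_k$. We cut the rest of
$U$ into at most $Cn^2$ tiles of diameter at most
\[
t=\lfloor L_k/(128n)\rfloor\ge2^k/8 .
\]
Fix a tile $T$ and a point $u+a\in T$. Let $\Delta$ be the set of lattice
points within distance $t$ of $u+a/2$. We claim that
\begin{equation}\label{midpoint}
w-u\in K_k\quad\text{and}\quad v-w\in K_k\qquad\text{for all }w\in\Delta,\ v\in T.
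\end{equation}
Indeed, both vectors are within distance $2t$ of $a/2$. Since
$L_k<a_1\le L_{k+1}$, any such vector $y$ satisfies
\[
\frac{L_k}4\le y_1\le\Bigl(1-\frac1n\Bigr)L_k+2t\le L_k,\qquad
\Bigl|\frac{y_2}{y_1}-\frac{a_2}{a_1}\Bigr|\le\frac{4t}{y_1}\le\frac1{8n}.
\]
This proves \eqref{midpoint}. In particular each $w\in\Delta$ lies strictly
between $u$ and $T$ in both coordinates, so $\Delta\subset\bbV\setminus\{0\}$.

The event $\bigcup_{w\in\Delta}S_w$ has probability at least
$c\min(1,\rho4^k)$. Let $A_w$ be the event that $A$ occurs and that $w$ is the
lexicographically first point of $\Delta$ at which $S_w$ occurs. As $A$ does
not depend on $\Delta\cup T$, Lemma \ref{twoblock} gives
\[
\mu(\1_A\var_Tf)\le\frac C{\min(1,\rho4^k)}
\Bigl(\mu(\1_A\var_\Delta f)+\sum_{w\in\Delta}\mu(\1_{A_w}\var_Tf)\Bigr).
\]
The event $A_w\subset S_w$ depends only on the columns $\le w_1$. By
\eqref{midpoint} we can apply \eqref{induction} to every term on the right.
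The $A_w$ are disjoint subsets of $A$, so the bracket is at most
$2\gamma_k\mu(\1_A\cE(f))$. Summing over the tiles by Efron--Stein, we can take
\[
\gamma_{k+1}=\frac{Cn^2}{\min(1,\rho4^k)}\,\gamma_k .
\]
The bound on $\gamma=\gamma_n$ follows from
$\sum_{k\ge0}(s-k\log4)_+\le s^2/(4\log2)+s$ with $s=\log(1/\rho)$. To
conclude, split $S$ according to the lexicographically first $u\in-K_n$ at
which $S_u$ occurs, and use \eqref{induction} with $U=\{0\}$.
\end{proof}

\subsection{Relaxation inside a staircase}
A \emph{staircase} of width $W$ is a sequence $a_0=0,a_1,\dots,a_W$ with
$a_i-a_{i-1}\in\{0,2\}$. Its \emph{corners} are the origin and the sites
$(i,a_i)$ with $a_i>a_{i-1}$. For $1\le i\le W$ let
\[
C_i=\{i\}\times[0,a_{i-1}],\qquad E_i=\{C_i\text{ contains an empty site}\}.
\]
Let $\Sigma$ be the set $\bigcup_i\{i\}\times[0,a_i]$ with the corners removed.
If the corners are empty and all the $E_i$ occur, then $\Sigma$ can be emptied
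column by column. However our columns will have height larger than $q^{-3}$,
and emptying even one of them is too expensive. The next result avoids doing so.

\begin{proposition}\label{stair}
Take a staircase of width $W\le q^{-11}$, and fix a configuration outside
$\Sigma$ in which the corners are empty. Let $x\in C_W$. Let $F$ be the event
that $E_1,\dots,E_{W-1}$ occur and $C_W\setminus\{x\}$ contains an empty site.
Then
\[
\pi_\Sigma(\1_F\var_xf)\le\Gamma\sum_{z\in\Sigma}\pi_\Sigma(c_z\var_zf),
\qquad\Gamma=\exp\bigl(C(\log q)^4/q\bigr).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to typical columns.} Let $E=\bigcap_iE_i$,
$\nu_i=\pi_{C_i}(\cdot\,|\,E_i)$ and $\nu=\bigotimes_i\nu_i$. Since $F\subset E$
does not depend on $\eta_x$,
\[
\pi_\Sigma(\1_F\var_xf)\le\pi_\Sigma\bigl(\1_F(f-\nu f)^2\bigr)
\le\pi_\Sigma(\1_E\var_\nu f).
\]
Let $h=\lceil(\log q)^2/q\rceil$. Let $V_i$ be the event that, for every $l<i$,
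$E_l$ occurs and any $h$ consecutive sites of $C_l$ include an empty one. Then
$\nu(V_i^c)\le W(2W+1)q^{-1}e^{-qh}\le1/(4W)$. Lemma \ref{oriented}, applied
to $\nu$, gives
\begin{equation}\label{step1}
\pi_\Sigma(\1_F\var_xf)\le4\sum_{i=1}^W\pi_\Sigma\bigl(\1_{V_i}\1_{E_i}\var_{\nu_i}f\bigr).
\end{equation}

\emph{Step 2: one column.} For $z\in C_i$ let $b_z$ be the indicator that $z$
has an empty neighbor in $C_i$. We claim that
\begin{equation}\label{step2}
\pi(E_i)\var_{\nu_i}f\le q^{-C}\sum_{z\in C_i}\pi_{C_i}(b_z\var_zf).
\end{equation}
We join $\eta,\eta'\in E_i$ by moving an empty \emph{head} along $C_i$. To move
the head, we empty the next site and then reset the site just left. Both flips
are allowed by $b$. The head starts at an empty site of $\eta$ and goes to the
bottom, restoring $\eta$ behind it. It then goes to the top, writing $\eta'$
behind it. Finally it goes to an empty site of $\eta'$, restoring $\eta'$.

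With $s=|C_i|$, this path has at most $6s$ flips. Outside two adjacent sites,
each of its configurations agrees with one of the $s+1$ hybrids equal to
$\eta'$ below some level and to $\eta$ above it. Under $\pi\otimes\pi$ each
hybrid has law $\pi$. Thus \eqref{paths} applies with weights
$\pi(\eta)\pi(\eta')$ and $K'=s(s+1)q^{-2}$, and its left side is
$2\pi(E_i)^2\var_{\nu_i}f$. Since $\pi(E_i)\ge q$ and $s\le2W+1$, we get
\eqref{step2}.

\emph{Step 3: emptying the West neighbor.} Fix $z=(i,y)\in C_i$ and
$\eta\in V_i$ with $b_z(\eta)=1$. We reach $z-e_1$ through a thin tube, which
follows the top of the staircase and then runs horizontally. For $0\le l<i$ let
\[
t_l=\min\bigl(a_l,\max(y,h-1)\bigr),\qquad R_l=[\max(0,t_l-h+1),t_l].
\]
The set $R_l$ is either $[0,a_l]$ or an interval of $h$ elements of $[0,a_l]$,
and $y\in R_{i-1}$. Let $T_0=\{0\}$ and $T_l=\{l\}\times(R_{l-1}\cup R_l)$, so
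that $|T_l|\le h+2$.

Suppose that $T_{l-1}$ is empty and that column $l$ is as in $\eta$. By $V_i$
the set $\{l\}\times R_{l-1}$ contains an empty site, so it can be emptied by
legal flips. If $t_l>t_{l-1}$, then $t_{l-1}=a_{l-1}$ and $(l,a_{l-1}+2)$ is a
corner, so $(l,a_{l-1}+1)$ can be emptied too. Hence, while $T_{l-1}$ is empty,
we can \emph{switch} $T_l$ in either direction between its state in $\eta$ and
the empty state.

We now use the standard recursive East path \cite{CDG}. To switch a set $m$
steps to the right of an empty one, switch the set $\lceil m/2\rceil$ steps
away, use it to switch the target, and switch it back. Starting from $T_0$,
this empties $T_{i-1}$ in at most $3W^2$ switches, with at most
$r=\lceil\log_2W\rceil+1$ sets modified at any time. The flip at $z$ is then
legal. We perform it and undo the switches, whose legality does not depend on
$\eta_z$.

Each configuration on this path agrees with $\eta$ outside one of at most
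$(W+1)^r$ sets of size at most $r(h+2)+1$. These sets do not depend on $\eta$.
So \eqref{paths} applies with weights $\pi_\Sigma(\eta)$ and
$K'=(W+1)^rq^{-r(h+2)-1}$, and gives
\[
\pi_\Sigma(\1_{V_i}b_z\var_zf)\le e^{C(\log q)^4/q}\sum_{z'\in\Sigma}\pi_\Sigma(c_{z'}\var_{z'}f).
\]
Together with \eqref{step1} and \eqref{step2}, this proves the proposition.
\end{proof}

The \emph{greedy staircase} of $\eta$ is defined by $a_i=a_{i-1}+2$ if the site
$(i,a_{i-1}+2)$ is empty, and $a_i=a_{i-1}$ otherwise. Let $B=H^2$. We call the
block $Q=[0,B-1]\times[0,2B-1]$ \emph{active} if the origin is empty and the
greedy staircase satisfies $E_1,\dots,E_{B-1}$ and $a_{B-1}\ge H$. This event
depends only on the spins in $Q$.
\begin{lemma}\label{active}
The probability $\rho$ that $Q$ is active satisfies $\log(1/\rho)\le\theta+C/q$.
\end{lemma}
\begin{proof}
Suppose that $|C_i|=s$. Given the previous columns, $E_i$ has probability
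$\alpha=1-p^s$, and independently the staircase grows at column $i$ with
probability $q$. So it passes from size $s$ to size $s+2$, with no $E_i$
failing, with probability
\[
\frac{\alpha q}{1-\alpha p}\ge\frac{1-e^{-qs}}{1+q^{-1}e^{-qs}} .
\]
We multiply over all odd $s$. We have $-\sum_s\log(1-e^{-qs})\le C/q$ and
\[
\sum_{s\text{ odd}}\log\bigl(1+q^{-1}e^{-qs}\bigr)
\le\log(1+q^{-1})+\frac1{2q}\int_0^\infty\log\bigl(1+q^{-1}e^{-u}\bigr)\,du
\le\theta+\frac Cq .
\]
Thus, with probability at least $e^{-\theta-C/q}$, the origin is empty and all
the $E_i$ occur. Finally $a_{B-1}/2$ is Binomial$(B-1,q)$, so
$\pi(a_{B-1}<H)\le e^{-cqB}$, which is negligible in comparison.
\end{proof}

\subsection{Conclusion of the proof}
Take $n=\lceil\theta\rceil$, $M=B+3HB$ and $N=3M\lceil L_n\rceil=e^{O(\theta)}$.
Let $\Lambda=[-N,N]^2$. To $v\in\bbV\setminus\{0\}$ we attach the block
$Q_v=(Mv_1,3Bv_2)+Q$, and we set $Q_0=\{0\}$. No block meets a column whose
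index modulo $M$ is at least $B$, or a row whose index modulo $3B$ is at least
$2B$. We call these columns and rows \emph{free}.

The variable at $v$ is the configuration in $Q_v$, and $S_v$ is the event that
$Q_v$ is active. Let $R$ be the set of sites of $\Lambda$ which precede the
origin lexicographically and lie in no block. Let $G$ be the event that every
horizontal or vertical segment of $H$ sites in $R$ contains an empty site.
\begin{lemma}\label{move}
If $w,v\in\bbV$, $v-w\in K_0$ and $x\in Q_v$, then
$\pi(\1_G\1_{S_w}\var_xf)\le\Gamma\,\cD_\Lambda(f)$.
\end{lemma}
\begin{proof}
Use coordinates centered at the lower left site of $Q_w$. Run the greedy
staircase up to the column of $x$, allowing it to grow only in the columns of
$Q_w$ and in free columns. Its width is at most $M(L_0+1)\le q^{-11}$, and it
stays in $\Lambda$.

Suppose that $G\cap S_w$ occurs. The staircase leaves $Q_w$ with height at
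least $H$, so $E_i$ holds in every free column. It grows at least once in any
$H$ consecutive free columns. Its height is therefore at least $6Bj$ after $j$
groups of $3HB$ free columns. Hence, in each non-free column to the right of
$Q_w$, the segment $C_i$ contains the free rows $[2B,3B-1]$, and these include
an empty site. Writing $v-w=(j,j')$ with $1\le j'\le j$, the row of $x$ lies in
$[3B,3Bj+2B-1]$. So $x\in C_W$, and the event $F$ of Proposition \ref{stair}
occurs.

The event that the lower left site of $Q_w$ is empty and that the construction
yields a given staircase depends only on its corners and on sites above it.
These lie outside $\Sigma$. We apply Proposition \ref{stair} on each of these
disjoint events and sum.
\end{proof}

We now condition on the spins outside the blocks and apply Proposition
\ref{bisection}. We bound each $\var_vf$ by Efron--Stein and use Lemma
\ref{move}. There are $e^{O(\theta)}$ triples $(w,v,x)$, so
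\begin{equation}\label{local}
\pi(\1_{G\cap S}\var_0f)\le\gamma\,\Gamma\,e^{O(\theta)}\,\cD_\Lambda(f).
\end{equation}
The event $G\cap S$ depends only on sites of $\Lambda$ preceding the origin. By
Lemma \ref{active} we have $\rho|K_n|\ge c\rho4^n\ge e^{\theta/3}$. Therefore
\[
\pi\bigl((G\cap S)^c\bigr)\le2|\Lambda|e^{-qH}+e^{-\rho|K_n|}\le\frac1{4|\Lambda|}.
\]
Lemma \ref{oriented}, applied to the translates of $G\cap S$, and \eqref{local}
give $\trel\le\gamma\,\Gamma e^{O(\theta)}$. Theorem \ref{upper} follows from
the bounds on $\gamma$, $\Gamma$ and $\rho$. \qed

\section{Proof of Theorem \ref{lower}}
In this section
\[
\ell=H^2,\qquad m=(\ell+2)H,\qquad J=(2m+1)H .
\]
All three lengths are $q^{-O(1)}$.

\subsection{Bootstrap percolation in a strip}
Let $\bar A_i(\eta)$ be the closure of $Z(\eta)\cap([i,i+\ell]\times\bbZ)$. By
(P1) it is contained in this strip.
\begin{lemma}\label{tall}
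Let $x\in[i,i+\ell]\times\bbZ$.
\begin{enumerate}[(i)]
\item The probability that $x$ is connected in $\bar A_i$ to a site $y$ with
$|y_2-x_2|>J$ is at most $2^{1-H}$.
\item $\pi(x\in\bar A_i)\to0$ as $q\downarrow0$, uniformly in $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d=\lfloor q^{-1/4}\rfloor$. Consider a window
$Y=[i,i+\ell]\times[s-m,s+m]$ and let $\cK=[Z(\eta)\cap Y]$. Call a site of $Y$
\emph{clear} if no site of $Z(\eta)\cap Y$ is within distance $d+1$ of it. Call
$Y$ \emph{blocking} if
\begin{enumerate}[(a)]
\item all components of $\cK$ have diameter less than $d$, and
\item every vertical segment of $H$ sites in $Y$ contains a clear site.
\end{enumerate}

We first show that $Y$ is blocking with probability $1-o(1)$. A site is clear
with probability $1-o(1)$, independently for sites at distance at least $2d+3$.
So (b) fails with probability at most $|Y|2^{-\lfloor H/(2d+3)\rfloor}$.

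For (a) we use the argument of Aizenman and Lebowitz \cite{AL}. Split
$Z(\eta)\cap Y$ into singletons, and repeatedly merge two parts whose union has
a connected closure. When no merger is possible, the closures of the parts are
the components of $\cK$. By (P1), the diameter of a merged part is at most $2$
plus the sum of the two diameters. So if (a) fails, some part has a connected
closure and diameter in $[d,2d]$. By (P1) again, its bounding rectangle has an
empty site in every column and in every two consecutive rows. The probability
that such a rectangle exists is at most
$|Y|^2((4d+2)q)^{\lfloor d/2\rfloor}=o(1)$.

Next we claim that, if $Y$ is blocking, then $\bar A_i$ and $\cK$ agree in the
rows $[s-H,s+H]$. By (a), neither a clear site nor any of its neighbors lies in
$\cK$. By (b) we can choose clear sites $(i+l,u_l)$ and $(i+l,v_l)$, for
$0\le l\le\ell$, with
\[
u_0>u_1>\dots>u_\ell>s+H,\qquad v_0<v_1<\dots<v_\ell<s-H .
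\]
In each column $i+l$ add to $\cK$ all sites above $u_l$ and all sites below
$v_l$. The resulting set contains the empty sites of the strip. It is also
closed. Indeed a chosen clear site has only one of its neighbors \eqref{nbrs}
in the set, and a site strictly between the two clear sites of its column has
no added site among these neighbors. The set thus contains $\bar A_i$, which
proves the claim.

By the claim and (a), no path in $\bar A_i$ crosses a blocking window
vertically. Part (i) follows by stacking $H$ disjoint windows above $x$ and $H$
below it. For (ii), with probability $1-o(1)$ the window with $s=x_2$ is
blocking and $x$ is clear.
\end{proof}

\begin{lemma}\label{rare}
Let $\rho_*$ be the probability that the closure of
$Z(\eta)\cap([0,\ell]\times[-J,J])$ connects the origin to column $\ell$. For
every $\delta\in(0,1)$ and all small $q$ we have $\rho_*\le e^{-(1-\delta)\theta}$.
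\end{lemma}
\begin{proof}
We first show that on this event the closure contains $[0,\ell]\times\{0\}$.
Consider the maximal vertical segments of the closure. By (P4), if two of them
are adjacent, then the right one contains all the rows of the left one. In
particular each segment has at most one neighbor on its right. So a
self-avoiding path of segments never steps left and then right. A
self-avoiding path from the segment of the origin to the last column $\ell$
must then make only steps to the right, and all its segments contain row $0$.

Suppose now that $\rho_*>e^{-(1-\delta)\theta}$ along a sequence
$q\downarrow0$. Consider the torus of side
$N=\lceil e^{(1-\delta/2)\theta/2}\rceil$. It contains $N^2q^{O(1)}$ disjoint
translates of our rectangle. So, with probability $1-o(1)$, the closure of its
empty sites contains a horizontal segment of $\ell+1$ sites. Also with
probability $1-o(1)$, every horizontal or vertical segment of $H$ sites
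contains an empty site.

On these two events, follow to the right the maximal vertical segments of the
closure through the horizontal one. By (P4) their sets of rows increase. Unless
they fill a column, their top row rises at least once in every $H$ steps. After
$\ell=H^2$ steps they have at least $H$ sites. From then on (P4) lets us
continue indefinitely around the torus, so the closure is the whole torus.
Hence $q_c(N)\le q$. But Proposition \ref{bdms} gives
$q_c(N)=(1+o(1))\,q/(1-\delta/2)$, a contradiction.
\end{proof}

\subsection{Droplets and their constraint}
Fix $\delta\in(0,1/2)$ and set
\[
n=\Bigl\lfloor\frac{(1-2\delta)\theta}{2\log2}\Bigr\rfloor,\qquad
L=3\ell\,2^n,\qquad\cB=[0,L+\ell]\times[-J(L+2),J(L+2)].
\]
Note that $|\cB|=e^{O(\theta)}$. For $0\le i\le L$ let $A_i(\eta)$ be the
closure of the empty sites of $\cB$ in the columns $[i,i+\ell]$. We call $\eta$
\emph{tame} if any two sites in a component of any $A_i(\eta)$ have vertical
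distance at most $J$. Since $A_i\subset\bar A_i$, Lemma \ref{tall} gives
\begin{equation}\label{tame}
\pi(\eta\text{ is not tame})\le e^{O(\theta)}2^{-H}.
\end{equation}
\begin{definition}
A site $x\in\cB$ with $x_1=i\le L$ is a \emph{droplet} of $\eta$ if it is
connected in $A_i(\eta)$ to column $i+\ell$.
\end{definition}
By (P2) and Lemmas \ref{tall} and \ref{rare}, for small $q$,
\begin{equation}\label{density}
\pi(x\text{ is a droplet})\le\rho_*+2^{1-H}\le e^{-(1-\delta)\theta}.
\end{equation}
These events are independent for sites whose columns differ pairwise by more
than $\ell$.

We write $x\prec y$ if $x_1<y_1$ and $|y_2-x_2|\le J(y_1-x_1)$. This relation
is transitive. Let
\[
o=(L,0),\qquad\nabla=\{x\prec o:\ x_1\ge1\},\qquad\partial=\{x\prec o:\ x_1=0\},
\]
and define
\[
\Xi(\eta)=\{x\in\nabla:\ x\text{ is a droplet of }\eta\}\cup\partial\cup\{o\}.
\]
The set $\partial$ acts as a boundary condition. The point $o$ serves to detect
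the arrival of a droplet in column $L-1$.
\begin{lemma}\label{east}
Let $\eta,\eta'$ be tame and differ by a legal flip, and suppose that
$\Xi(\eta)\ne\Xi(\eta')$. Then there is $w\in\Xi(\eta)\cap\Xi(\eta')$ such that
the two sets differ only at points $x\succ w$ with $x_1=w_1+1$.
\end{lemma}
\begin{proof}
Say $Z(\eta')=Z(\eta)\cup\{z\}$, and put $w=z-e_1$. Let $x\in\nabla$ be a
droplet of $\eta'$ but not of $\eta$, and let $i=x_1$. By (P2) the component of
$x$ in $A_i(\eta')$ contains $z$. Thus $|z_2-x_2|\le J$, and in particular
$z\pm e_2\in\cB$. Since $A_i(\eta)\ne A_i(\eta')$, (P3) shows that the flip
needs an empty neighbor outside the strip. Hence $z_1=i$ and $w$ is empty. It
follows that $x_1=w_1+1$ and $w\prec x\prec o$, so $w\in\nabla\cup\partial$.

The site $z$ is connected in $A_i(\eta')$ to column $i+\ell$. Stop such a path
when it first reaches column $i+\ell-1$. By (P1) the stopped path lies in
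$A_{i-1}(\eta')$, and so does $w$. Thus $w$ is a droplet of $\eta'$. By (P3) we
have $A_{i-1}(\eta)=A_{i-1}(\eta')$, so it is a droplet of $\eta$ as well.
\end{proof}

\subsection{The erasing algorithm and the bottleneck}
Given a finite set $\Xi\subset\bbZ^2$, put $\Xi^0=\Xi$ and, for $d\ge1$,
\[
\Xi^d=\Xi^{d-1}\setminus\bigl\{x:\ \text{there is }y\in\Xi^{d-1}
\text{ with }y\prec x\text{ and }x_1-y_1\le d\bigr\}.
\]
\begin{definition}
$A_*=\{\eta:\ o\in\Xi(\eta)^{L-1}\}$.
\end{definition}
If $\nabla$ contains no droplet, then $\eta\in A_*$. If it contains a droplet
in column $L-1$, then $o$ is erased at the first stage and $\eta\notin A_*$.
The next lemma adapts the argument of \cite[Section 5.2]{CFM} and \cite{CFM2}.
\begin{lemma}\label{key}
Let $\Xi,\Xi'$ both contain $w$ and differ only at points $x\succ w$ with
$x_1=w_1+1$. Let $a\le w_1<b$ and $r=b-a$. Suppose that $\Xi$ contains
\begin{enumerate}[(i)]
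\item no $x\prec w$ with $a-r<x_1<a$, and
\item no $x\succ w$ with $b<x_1\le b+r$.
\end{enumerate}
Then $\Xi^d=(\Xi')^d$ for all $d\ge r$.
\end{lemma}
\begin{proof}
Let $T=\{x\succ w:\ x_1\le b\}$. We claim that $\Xi^d$ and $(\Xi')^d$ agree
outside $T$ for $d\le r$. This holds for $d=0$. If it first fails at stage $d$,
then some $x\in\Xi\setminus T$ is erased at that stage in only one of the two
sequences. It must be erased by a point of $T$. Then $x\succ w$ and
$b<x_1\le b+r$, contrary to (ii).

Among the points $u\in\Xi$ with $u\preceq w$ and $u_1\ge a$, choose one with
$u_1$ minimal. It also belongs to $\Xi'$. By minimality and (i), every
$y\prec u$ in $\Xi\cup\Xi'$ has $y_1\le a-r$. So $u$ survives the first $r-1$
stages in both sequences. At stage $r$ it erases all that is left of $T$. The
two sequences coincide from then on.
\end{proof}

Let $\cW$ be the set of $\eta$ such that $\Xi(\eta)$ contains points
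$w,y^{(1)},\dots,y^{(n)}$ with the following properties. The columns of the
$y^{(k)}$ differ pairwise by more than $\ell$, and
\begin{equation}\label{witness}
|y^{(k)}_1-w_1|\le3\ell\,2^k,\qquad|y^{(k)}_2-w_2|\le3J\ell\,2^k\qquad(1\le k\le n).
\end{equation}
\begin{proposition}\label{bottleneck}
If $\eta\in A_*$ and $\eta'\notin A_*$ are tame and differ by a legal flip,
then $\eta\in\cW$. Moreover
\[
\log\pi(\cW)\le-n^2\log2+O\bigl(\theta\log(1/q)\bigr).
\]
\end{proposition}
\begin{proof}
Take $w$ from Lemma \ref{east}. We construct increasing intervals $I_k$, with
$r_k=\max I_k-\min I_k\le3\ell2^k-\ell$, starting from
$I_0=[w_1-\ell,w_1+\ell]$. Let $k<n$ and $I_k=[a,b]$. We have $r_k\le L-1$ and
$\Xi(\eta)^{L-1}\ne\Xi(\eta')^{L-1}$. By Lemma \ref{key} there is
$y^{(k+1)}\in\Xi(\eta)$, comparable with $w$ for $\prec$, whose column is
outside $I_k$ and within distance $r_k$ of it. Let $I_{k+1}$ be the smallest
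interval containing $I_k$ and all integers within distance $\ell$ of that
column. Then $r_{k+1}\le2r_k+\ell$, as required.

By construction the columns of the $y^{(k)}$ differ pairwise by more than
$\ell$. The first bound in \eqref{witness} holds because $y_1^{(k)}\in I_k$.
The second follows from it, since $y^{(k)}$ is comparable with $w$. Thus
$\eta\in\cW$.

To bound $\pi(\cW)$, note that at most two of the $y^{(k)}$ lie in
$\partial\cup\{o\}$. The others are droplets, and they depend on disjoint
strips. There are at most $|\cB|$ choices for $w$, and then at most
$49J\ell^24^k$ choices for $y^{(k)}$. By \eqref{density},
\[
\pi(\cW)\le|\cB|\,(49J\ell^2)^n\,2^{n(n+1)}\,e^{-(1-\delta)\theta(n-2)} .
\]
Since $(1-\delta)\theta\ge2n\log2$ and $n=O(\theta)$, the bound follows.
\end{proof}

\subsection{Conclusion of the proof}
Let $T=\exp((1-\delta)n^2\log2)$ and $x_*=(L-1+\ell,0)$. With
$\bbP_\pi$-probability $1-o(1)$ the following three events occur.
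\begin{enumerate}[(a)]
\item $x_*\notin A_{L-1}(\eta(0))$. This is Lemma \ref{tall}(ii).
\item $\eta(0)$ has no droplet in $\nabla$, and so $\eta(0)\in A_*$. Indeed
$|\nabla|\le q^{-O(1)}4^n\le q^{-O(1)}e^{(1-2\delta)\theta}$, and we can use
\eqref{density}.
\item For all $t\le T$, $\eta(t)$ is tame and is not in $\cW$. This follows
from \eqref{rings}, \eqref{tame} and Proposition \ref{bottleneck}.
\end{enumerate}
All these events depend only on the spins in $\cB$, which almost surely flip
one at a time and finitely often before $T$. By (b), (c) and Proposition
\ref{bottleneck}, the process stays in $A_*$ up to time $T$.

Suppose that $x_*$ is emptied by time $T$. By (a) there is a first time
$t\in(0,T]$ at which $x_*\in A_{L-1}(\eta(t))$. At that time a site $z$ is
emptied, and by (P2) it lies in the component of $x_*$ in $A_{L-1}(\eta(t))$.
By tameness $|z_2|\le J$, and then (P3) forces $z_1=L-1$. So $z\in\nabla$ is a
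droplet in column $L-1$, and $\eta(t)\notin A_*$. This is a contradiction.

By translation invariance, $\bbP_\pi(\tau_0\ge T)\to1$. Finally
\[
\log T=(1-\delta)(1-2\delta)^2(1+o(1))\,\frac{\theta^2}{4\log2},
\]
and $\delta$ is arbitrary. This proves Theorem \ref{lower}. \qed

\end{document}
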